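\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lring}{\mathcal{L}_{\rm ring}}
\newcommand{\Lmac}{\mathcal{L}_{\rm Mac}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Uniformly defining the integers in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11U09; Secondary 11U05, 11G05}
\keywords{Definability, number fields, Diophantine sets, elliptic curves}

\begin{abstract}
We give an existential-universal formula and a universal-existential formula of the ring language, each of which defines $\Z$ in every number field. This is the optimal form of a theorem of Rumely: no Boolean combination of existential formulas gives such a definition, even in Macintyre's language. The same results hold for $\Q$. More generally, every computable relation on number fields has uniform definitions of both shapes if the degree of the field is allowed as a parameter, and has uniform definitions with three blocks of quantifiers if it is not.
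\end{abstract}

\maketitle

\section{Introduction}

A definition which has to work in infinitely many fields at once may need more quantifiers than a definition in any one of them. Cluckers, Derakhshan, Leenknegt and Macintyre \cite{CDLM} measured this effect for valuation rings. The valuation ring of a given $p$-adic field is both existentially and universally definable. For all $p$-adic fields together an existential-universal formula suffices, while an existential or a universal one does not. We solve the corresponding problem for $\Z$ inside number fields, and then pass to arbitrary computable relations.

J.~Robinson \cite{Rob} defined $\Z$ in each number field, and Rumely \cite{Rum} found one formula which does so in all of them. His formula quantifies over coded finite sets and has several alternations of quantifiers. Poonen \cite{Poo09} gave a uniform universal-existential definition of the ring of algebraic integers, and Mazur, Rubin and Shlapentokh \cite{MRS} defined $\Z$ uniformly inside that ring by means of units. For a fixed number field, the ring of integers is universally definable by work of Koenigsmann \cite{Koe} and Park \cite{Park}; see also Daans \cite{Daans}. Very recently $\Z$ has been given an existential definition in $\Q$ (see Bhargava and Burungale \cite{BB} and the references there), and then in each number field \cite{NF}. For general number fields the latter result rests on an announced proof of the $abc$ conjecture. We do not use it, and by Theorem \ref{neg} below such existential definitions cannot be uniform.

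We fix some notation. The letter $K$ denotes a number field, $\cO_K$ its ring of integers, $\fp$ a finite prime, $v_\fp$ its normalized valuation, and $K_\fp$ the completion. Formulas are in the ring language $\Lring$ and have no parameters, unless we say otherwise. Macintyre's language $\Lmac$ has in addition predicates $P_n$ for the nonzero $n$-th powers. We write $\varphi(K)$ or $\varphi(K,c)$ for the set defined in $K$ by $\varphi(x)$ or $\varphi(x,c)$. In a prefix such as $\exists\forall$, each symbol stands for a block of quantifiers.

\begin{thm}\label{main}
There are an $\exists\forall$-formula $\varphi(x)$ and a $\forall\exists$-formula $\psi(x)$ such that
$$
\Z=\varphi(K)=\psi(K)
$$
for every number field $K$. The same holds with $\Q$ or $\cO_K$ in place of $\Z$.
\end{thm}

The $\forall\exists$-definition of $\cO_K$ is Poonen's. The other five definitions come from the following stronger statement.

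\begin{thm}\label{main2}
There is a universal formula $\theta(x,c)$ such that, for every number field $K$, one has $\theta(K,c)\subset\Z$ for all tuples $c$ from $K$, and $\theta(K,c)=\Z$ for some $c$. The same holds with $\Q$ or $\cO_K$ in place of $\Z$.
\end{thm}

In particular $K\setminus\Q$ and $K\setminus\Z$ are Diophantine, with equations whose degrees and number of variables do not depend on $K$.

By a \emph{relation on number fields} we mean a family $S$ of sets $S_K\subset K^n$, with $n\geq0$ fixed, which is respected by isomorphisms of fields. A \emph{code} for $(K,x_1,\dots,x_n)$ is a tuple $(f,g_1,\dots,g_n,m)$, with $f\in\Z[T]$ monic and irreducible, $g_j\in\Z[T]$ and $m$ a positive integer, such that $K=\Q(\alpha)$ and $x_j=g_j(\alpha)/m$ for some root $\alpha$ of $f$. The codes \emph{of $S$} are those of the pairs $(K,x)$ with $x\in S_K$. We call $S$ recursively enumerable, or computable, if its set of codes is so.

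\begin{thm}\label{re}
For every recursively enumerable relation $S$ on number fields there is an $\exists\forall$-formula $\varphi(x,y)$ such that
$$
S_K=\varphi\bigl(K,[K:\Q]\bigr)
$$
for every number field $K$. If $S$ is computable, there is also a $\forall\exists$-formula with this property.
\end{thm}

\begin{thm}\label{re2}
Every recursively enumerable relation on number fields is defined in all number fields by one $\exists\forall\exists$-formula. If it is computable, it is also defined by one $\forall\exists\forall$-formula.
\end{thm}

These are uniform versions of the Davis--Putnam--Robinson--Matiyasevich theorem. They apply, for instance, to the relations ``$x$ and $y$ are conjugate'', ``$y$ is the norm of $x$'' and ``$x$ is a root of unity'', and to the property of having class number one. We have not been able to remove the parameter from Theorem \ref{re}. Doing so is equivalent to finding an $\exists\forall$-definition of the single relation $y=[K:\Q]$.

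Theorem \ref{main} cannot be improved, by the next two results. The second contrasts with \cite[Theorem 3]{CDLM}, where the power predicates do give a uniform existential definition.

\begin{thm}\label{neg}
Let $X\subset\Q^{alg}$ be neither finite nor cofinite. No Boolean combination of existential $\Lring$-formulas defines $X\cap K$ in every number field $K\subset\Q^{alg}$.
\end{thm}

\begin{thm}\label{neg2}
No Boolean combination of existential $\Lmac$-formulas defines $\Z$ in every number field, and none defines $\Q$ in every number field.
\end{thm}

Our main arithmetic input is the existence of an elliptic curve of rank one over every number field, due to Koymans and Pagano \cite{KP} and to Zywina \cite{Zyw}. On such a curve, quotients of values of a local parameter approximate rational numbers. This is a familiar device in work on Hilbert's tenth problem (see \cite{Den,Poo02}), where it serves to show that an element is rational. We use it in the opposite direction: an irrational element has a best rational approximation at the primes above $2$, and three points of the curve can witness this. Theorem \ref{re} also uses Faltings's theorem and a lemma from \cite{BB}.

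\section{Negative results}

Both proofs use the following remark. Let $L$ be the union of a chain of substructures $K_1\subset K_2\subset\cdots$, let $x\in L$, and let $\varphi$ be an existential formula. Then the truth value of $\varphi(x)$ in $K_i$ equals its truth value in $L$ for all large $i$. Hence the same holds for Boolean combinations of existential formulas.

\subsection{Proof of Theorem \ref{neg}}
We argue as in \cite[Theorem 4]{CDLM}. Write $\Q^{alg}$ as the union of a chain of number fields. By the remark, a formula as in the theorem would define $X$ in $\Q^{alg}$. But definable subsets of an algebraically closed field are finite or cofinite.

\subsection{Proof of Theorem \ref{neg2}}
Suppose that $\varphi$ is such a formula, and that it involves $P_n$ only for $n\leq N$.

Let $C$ be a geometrically integral curve over a number field $K$. Embed its smooth projective model with a large degree $m>N$, and project generically to the line. This map is simply branched, so its monodromy group is the symmetric group on $m$ letters. By Hilbert's irreducibility theorem, $C$ has a point in an extension $K'/K$ of degree $m$ with no proper intermediate field. No element of $K'\setminus K$ has degree at most $N$ over $K$. Thus $K$ is a substructure of $K'$ for the predicates $P_n$ with $n\leq N$.

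Starting from $\Q$ and treating in turn all curves over all the fields which arise, we get a chain of such extensions whose union $L$ is pseudo-algebraically closed. By the remark, $\varphi(L)$ is $\Z$ or $\Q$, and in either case $\Q$ is definable in $L$. For $\alpha\in L\setminus\Q$, the map $(u,w)\mapsto u+w\alpha$ is then a definable injection of $\Q^2$ into $L$.

On the other hand, $L$ is algebraically bounded by \cite{CH}. So its definable sets have a dimension which is preserved by definable bijections, is additive on products, and equals $1$ on infinite subsets of $L$ (see \cite{vdD}). This is a contradiction.

\section{Proof of Theorems \ref{main} and \ref{main2}}

Say that a relation $S$ on number fields \emph{is $\exists\forall$} if one $\exists\forall$-formula defines $S_K$ for all $K$. Such relations are closed under finite unions, finite intersections and projections. Say that $S$ is \emph{strongly $\exists\forall$} if there is a universal formula $\theta(x,c)$ such that, in each $K$, we have $\theta(K,c)\subset S_K$ for all $c$, with equality for some $c$. In that case $\exists c\,\theta(x,c)$ defines $S$. Theorem \ref{main2} says that $\cO_K$, $\Q$ and $\Z$ are strongly $\exists\forall$.

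A \emph{common zero} of $g_1,\dots,g_r\in K$ is a prime $\fp$ with $v_\fp(g_i)>0$ for all $i$. Let $C_r$ be the relation consisting of the $r$-tuples without a common zero. The following is proved in Section \ref{app}.

\begin{prop}\label{zeros}
For each $r\geq1$, the relation $C_r$ is strongly $\exists\forall$.
\end{prop}

Since $x\in\cO_K$ if and only if $x=0$ or $x^{-1}\in C_1$, this proves Theorem \ref{main2} for $\cO_K$. For $\Q$ we will use the following theorem.

\begin{thm}[{\cite{KP}, \cite[Theorem 1.1]{Zyw}}]\label{rankone}
Over every number field $K$ there is an elliptic curve $E$ such that $E(K)$ has rank one.
\end{thm}

Let $E$ be an elliptic curve $Y^2=X^3+AX+B$ with $A,B\in\cO_K$, for the moment of any rank. For a point $Q=(X,Y)$ with $Y\neq0$, put $t(Q)=-X/Y$. For $\fp\mid2$, put $\ord_\fp=v_\fp/v_\fp(2)$, and call $Q$ \emph{deep at $\fp$} if $\ord_\fp(X)<-2$.

\begin{lem}\label{log}
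Let $\fp\mid 2$. The points of $E(K_\fp)$ which are deep at $\fp$ form, together with the origin, a subgroup. There is an injective homomorphism $\lambda$ from this subgroup to $K_\fp$ such that for every deep point $Q$,
$$
\ord_\fp\lambda(Q)=\ord_\fp t(Q)
\quad\text{and}\quad
\ord_\fp\bigl(\lambda(Q)-t(Q)\bigr)\geq2\ord_\fp t(Q)-1 .
$$
\end{lem}

\begin{proof}
The points with $\ord_\fp(X)<0$, with the origin, are identified by $t$ with the points of the formal group, and they satisfy $\ord_\fp(X)=-2\ord_\fp(t)$. This is \cite[VII.2.2]{Sil}, whose proof needs only that the equation is integral. The deep points are those with $\ord_\fp(t)>1$. On these the formal logarithm $\lambda=t+\sum_{n\geq2}c_nt^n/n$, where the $c_n$ are integral, is an injective homomorphism \cite[IV.5.5, IV.6.4]{Sil}. For $n\geq2$ we have
$$
\ord_\fp(t^n/n)\geq n\ord_\fp(t)-\log_2n\geq2\ord_\fp(t)-1>\ord_\fp(t),
$$
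which gives both assertions.
\end{proof}

Let $x\in K$, and let $Q_i=(X_i,Y_i)$, for $i=0,1,2$, be points of $E(K)$ with nonzero coordinates. Put
$$
t_i=t(Q_i),\qquad z=\frac{xt_0-t_1}{t_2},
$$
$$
h=\Bigl(2,\ \frac1{4X_0},\ \frac1{4X_1},\ \frac1{4X_2},\ \frac{xt_0^2}{4t_2},\ \frac{t_1^2}{4t_2},\ \frac{zt_2}{4}\Bigr).
$$
Call a prime \emph{close} if it is a common zero of $h$. A close prime divides $2$, and the three points are deep at it. We say that $(Q_0,Q_1,Q_2)$ \emph{detects} $x$ if one of the following holds.
\begin{itemize}
\item[(I)] For some close prime $\fp$, we have $-1<\ord_\fp(z)<1$ and $\ord_\fp(z-1)<1$.
\item[(II)] For some close primes $\fp$ and $\fp'$, we have $\ord_\fp(z)>0>\ord_{\fp'}(z)$.
\end{itemize}
No rational number $z$ satisfies the inequalities in (I), since a unit of $\Z_2$ is congruent to $1$ modulo $2$. Clearly none satisfies those in (II).

\begin{lem}\label{sound}
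If $E(K)$ has rank one and $x\in\Q$, then no triple detects $x$.
\end{lem}

\begin{proof}
Take a triple for which there is a close prime. By Lemma \ref{log}, $Q_2$ has infinite order. So there are integers $m\neq0$, $m_0$, $m_1$ with $mQ_0=m_0Q_2$ and $mQ_1=m_1Q_2$. Put $\zeta=(xm_0-m_1)/m\in\Q$.

Let $\fp$ be any close prime, and write $\lambda(Q_i)=t_i+e_i$ in $K_\fp$. Then $\zeta=(x\lambda(Q_0)-\lambda(Q_1))/\lambda(Q_2)$, and therefore
$$
\zeta-z=\frac{xe_0-e_1-ze_2}{\lambda(Q_2)} .
$$
By Lemma \ref{log}, and since $\fp$ is a zero of the last three entries of $h$, we get $\ord_\fp(\zeta-z)>1$. So if $z$ satisfied the inequalities in (I) or (II), the rational number $\zeta$ would satisfy them too.
\end{proof}

\begin{lem}\label{complete}
Suppose that some $P\in E(K)$ is deep at all primes above $2$. Then every $x\in K\setminus\Q$ is detected by some triple.
\end{lem}

\begin{proof}
We first find nonzero $y,y'\in\Q$ such that $\zeta=(x-y)/y'$ satisfies the inequalities in (I) or (II) at some primes above $2$. Write $x_\fp$ for the image of $x$ in $K_\fp$.

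Suppose that $x_\fp\notin\Q_2$ for some $\fp\mid2$. Since $\Q_2$ is closed in $K_\fp$ and the valuation is discrete, $\ord_\fp(x-y)$ attains a maximum $r$ at some $y\in\Q$. After a small $2$-adic change we have $y\neq0$. Put $y'=2^{\lfloor r\rfloor}$. Then $\ord_\fp(\zeta)=r-\lfloor r\rfloor$ lies in $[0,1)$, and by maximality
$$
\ord_\fp(\zeta-1)=\ord_\fp(x-y-y')-\lfloor r\rfloor<1 .
$$
These are the inequalities in (I).

Suppose now that $x_\fp\in\Q_2$ for all $\fp\mid2$. The elements $1$ and $x$ are linearly independent over $\Q$, hence over $\Q_2$ in $K\otimes\Q_2=\prod_{\fp\mid2}K_\fp$. So $x_\fp\neq x_{\fp'}$ for some $\fp$ and $\fp'$. Let $s$ be the $2$-adic valuation of $x_\fp-x_{\fp'}$. Choose $y\in\Q^\times$ with $\ord_\fp(x-y)>s+1$, and put $y'=2^{s+1}$. Then $\ord_\fp(\zeta)>0$ and $\ord_{\fp'}(\zeta)=-1$. These are the inequalities in (II).

In both cases write $y=n_1/n_0$ and $y'=n_2/n_0$ with nonzero integers $n_i$, and put $Q_i=2^kn_iP$. By Lemma \ref{log} these points are deep, so their coordinates are nonzero. For each $\fp\mid2$ the same lemma gives
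$$
\lim_{k\to\infty}\frac{t_i}{2^k\lambda(P)}=n_i\quad\text{in }K_\fp .
$$
Hence $z$ tends to $\zeta$ in $K_\fp$, and the last three entries of $h$ tend to $0$. For large $k$, every prime above $2$ is close, and $z$ satisfies the same strict inequalities as $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the following two conditions on an element $x$ and on parameters $A,B,X,Y,u,u'$ in $K$.
\begin{itemize}
\item[(a)] We have $A,B,u,u'\in\cO_K$ and
$$
4A^3+27B^2\neq0,\qquad Y^2=X^3+AX+B,\qquad 8uX=1+2u' .
$$
\item[(b)] No triple of $K$-points of the curve with coefficients $A,B$ detects $x$.
\end{itemize}
By (a), the point $(X,Y)$ has $\ord_\fp(X)\leq-3$ for all $\fp\mid2$. So (a) and (b) imply $x\in\Q$, by Lemma \ref{complete}.

There are also parameters for which (a) holds and (b) holds for all $x\in\Q$. Indeed, take a curve as in Theorem \ref{rankone}, with $A,B\in\cO_K$. Each $E(K_\fp)$ is a profinite group, so some multiple $(X,Y)$ of a point of infinite order has $\ord_\fp(X)\leq-3$ for all $\fp\mid2$. Then $1/(8X)$ is the quotient of some $u\in\cO_K$ by an odd integer $1+2u'$. This gives (a), and Lemma \ref{sound} gives (b).

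Now a triple fails to detect $x$ if and only if both of the following hold:
$$
z\in\{0,1\}\ \ \text{or}\ \ \Bigl(h,\,2z,\,\frac2z,\,\frac2{z-1}\Bigr)\in C_{10};
$$
$$
z=0\ \ \text{or}\ \ (h,z)\in C_8\ \ \text{or}\ \ (h,z^{-1})\in C_8 .
$$
Quotients can be named by universally quantified variables. So the conjunction of (a) and (b) is expressed by a universal formula in which $C_1$, $C_8$ and $C_{10}$ occur as predicates, and occur only positively.

Replace each $C_r$ by the universal formula $\theta_r(\,\cdot\,,c_r)$ given by Proposition \ref{zeros}, and add the $c_r$ to the parameters. The result is a universal $\Lring$-formula. For all values of the $c_r$ it implies (a) and (b), and for suitable values it is equivalent to them. Thus $\Q$ is strongly $\exists\forall$, and hence so is $\Z=\Q\cap\cO_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{main2}, the relations $\cO_K$, $\Q$ and $\Z$ are $\exists\forall$. It remains to show that their complements are $\exists\forall$. For $K\setminus\cO_K$ this is Poonen's theorem \cite{Poo09}. Next, $x\notin\Q$ if and only if there are $y,y'\in\Q$ such that $z=yx+y'$ satisfies
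$$
z\in\cO_K,\qquad z/2\notin\cO_K,\qquad (z-1)/2\notin\cO_K .
$$
Indeed, no rational $z$ has these properties. If $x\notin\Q$, choose $z$ so that $1,z$ is a basis of the lattice $\cO_K\cap(\Q+\Q x)$. Thus $K\setminus\Q$ is $\exists\forall$, and so is $K\setminus\Z=(K\setminus\Q)\cup(K\setminus\cO_K)$.
\end{proof}

\begin{cor}\label{dprm}
Every recursively enumerable subset of $\Q^n$ is defined in all number fields by one $\exists\forall$-formula.
\end{cor}

\begin{proof}
Write the coordinates as quotients of integers. Recursively enumerable sets of tuples of integers are existentially definable in $\Z$ by \cite{Mat}. Now apply Theorem \ref{main}.
\end{proof}

\section{Proof of Theorems \ref{re} and \ref{re2}}

Write $u\mid u'$ for $u'\in u\cO_K$. By Theorem \ref{main}, both this relation and its negation are $\exists\forall$. We identify codes with integers by a computable numbering. By Corollary \ref{dprm}, recursively enumerable conditions on codes and rational numbers are $\exists\forall$. This covers conditions such as $M=g_j(N)$, with $M,N\in\Z$ and $g_j$ taken from a variable code.

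\begin{lem}\label{eval}
Let $\alpha,\beta\in\cO_K$ have all their complex conjugates of absolute value at most $H$. Let $g=\sum a_kT^k\in\Z[T]$, and let $N$ be an integer with
\begin{equation}\label{large}
N>2H+\sum|a_k|H^k .
\end{equation}
Then $\beta=g(\alpha)$ if and only if $N-\alpha\mid\beta-g(N)$. The implication from left to right holds for every $N\in\Z$.
\end{lem}

\begin{proof}
We always have $N-\alpha\mid g(\alpha)-g(N)$. So the divisibility in the lemma is equivalent to $N-\alpha\mid\beta-g(\alpha)$. Under \eqref{large}, all conjugates of $(\beta-g(\alpha))/(N-\alpha)$ have absolute value less than $1$. If this quotient is an algebraic integer, it is zero.
\end{proof}

To obtain the bound $H$ by an $\exists\forall$-formula, we need to quantify universally over the integers in an interval. For this we place the interval inside a finite Diophantine set. We use the following result of Bhargava and Burungale. The substitution $c=\mu^2/G(s)$ below is also modelled on their work.

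\begin{thm}[{\cite[Lemma 2.2]{BB}}]\label{parity}
Let $c$ be a rational number whose denominator is a square. Suppose that $0<c<1$, that $v_2(c)\geq3$, and that the squarefree integer in $c\,\Q^{\times2}$ is congruent to $7$ modulo $8$. Then
\begin{equation}\label{surface}
(1-c)(\xi^4-c^2)(\eta^4-c^2)=\omega^2
\end{equation}
has a solution $(\xi,\eta,\omega)\in\Q^3$.
\end{thm}

Put $G(s)=8s^6+7$. Let $\rho(s,\mu)$ be the existential formula saying that $G(s)\neq0$ and that \eqref{surface} has a solution for $c=\mu^2/G(s)$.

\begin{lem}\label{finite}
For every $K$ and every $\mu\in\Q^\times$, the set $\rho(K,\mu)$ is finite. For every $d\geq 1$ there is $\mu\in\Q^\times$ with $\{0,\dots,d\}\subset\rho(\Q,\mu)$.
\end{lem}

\begin{proof}
If $v_\fp(c)$ is negative and odd, then \eqref{surface} has no solution in $K$. Indeed, $v_\fp(1-c)$ is odd, while the other two factors have finite even valuation because $v_\fp(c^2)\equiv2\pmod4$.

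Let $s\in\rho(K,\mu)$, and let $\fp\nmid2$ be a prime with $v_\fp(\mu)=0$. We have just seen that $v_\fp(G(s))$ cannot be positive and odd. If it is negative, it equals $6v_\fp(s)$. So $G(s)$ has even valuation outside a fixed finite set of primes, and hence lies in one of finitely many classes $\delta K^{\times2}$. Each curve $\delta y^2=G(s)$ has genus two. The first assertion follows from Faltings's theorem \cite{Fal}.

For the second, put $\Pi=G(0)\cdots G(d)$ and $\mu=4\Pi/(4\Pi+1)$. For $0\leq s\leq d$, the number $c=\mu^2/G(s)$ lies in $(0,1)$, has denominator $(4\Pi+1)^2$, and has $v_2(c)=4$. It is in the square class of the positive integer $G(s)\equiv7\pmod8$. So Theorem \ref{parity} applies.
\end{proof}

\begin{prop}\label{house}
There is an $\exists\forall$-formula $\chi(\alpha,d,H)$ with the following properties, for every $K$ and for $d=[K:\Q]$. If $\chi(\alpha,d,H)$ holds, then $\alpha\in\cO_K$, $H\in\Z$, and all conjugates of $\alpha$ have absolute value at most $H$. For each $\alpha\in\cO_K$, the formula holds for all large integers $H$.
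\end{prop}

\begin{proof}
Let $\theta(x,c)$ be the formula of Theorem \ref{main2} for $\cO_K$. Let $\chi$ say that $\alpha\in\cO_K$ and that there are $\mu$, $u$ and $c$ such that
\begin{itemize}
\item[(i)] $d,u,H$ are positive integers, $\mu\in\Q^\times$, $\{0,\dots,d\}\subset\rho(\Q,\mu)$, and $H\geq d+(2u)^d$;
\item[(ii)] for all $s\neq\alpha$, if $\rho(s,\mu)$ then $\theta(u/(\alpha-s),c)$.
\end{itemize}
Condition (i) is recursively enumerable, and (ii) is universal. So $\chi$ can be written as an $\exists\forall$-formula.

Given $\alpha\in\cO_K$, choose $\mu$ by Lemma \ref{finite}, and $c$ with $\theta(K,c)=\cO_K$. Since $\rho(K,\mu)$ is finite, some positive integer $u$ satisfies (ii). Then $\chi$ holds for all large $H$.

Conversely, suppose that $\chi$ holds. We may assume that $\alpha\notin\{0,\dots,d\}$. The open discs of radius $1/2$ about $0,\dots,d$ are disjoint, so one of them, with centre $s$, contains no conjugate of $\alpha$. Since $\rho$ is existential, $s\in\rho(K,\mu)$. Hence $\alpha-s\mid u$, and the norm of $\alpha-s$ has absolute value at most $u^d$. Each of the $d$ factors of this norm has absolute value at least $1/2$, so each has absolute value at most $(2u)^d$. The bound follows.
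\end{proof}

\begin{proof}[Proof of Theorem \ref{re}]
Let $\varphi(x,d)$ say that there are a code $(f,g_1,\dots,g_n,m)$ of $S$ with $\deg f=d$, integers $H$ and $N$, and an element $\alpha$, such that
\begin{itemize}
\item $\chi(\alpha,d,H)$ holds, and $\chi(mx_j,d,H)$ holds for all $j$;
\item \eqref{large} holds for each of $f,g_1,\dots,g_n$;
\item $N-\alpha$ divides $f(N)$ and each $mx_j-g_j(N)$.
\end{itemize}
This is an $\exists\forall$-condition. Let $d=[K:\Q]$. By Proposition \ref{house} and Lemma \ref{eval}, every $x\in S_K$ satisfies it. By the same two results, it implies $f(\alpha)=0$ and $mx_j=g_j(\alpha)$. As $f$ is irreducible of degree $d$, we then have $K=\Q(\alpha)$, and so $x\in S_K$. If $S$ is computable, apply this to its complement and negate.
\end{proof}

Without the degree, we need another way to recognize a primitive element.

\begin{lem}\label{prim}
Let $\alpha\in\cO_K$. Then $K=\Q(\alpha)$ if and only if there is an integer $D\neq0$ such that, for all prime numbers $p\nmid D$ and all $N\in\Z$, the ideal $(p,\alpha-N)$ is contained in at most one prime of $\cO_K$.
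\end{lem}

\begin{proof}
If $K=\Q(\alpha)$, let $D$ be the index of $\Z[\alpha]$ in $\cO_K$. For $p\nmid D$, the ring $\cO_K/(p,\alpha-N)$ is a quotient of $\F_p$.

If $K\neq\Q(\alpha)$ and $D$ is given, take a prime $p\nmid D$ which splits completely in $K$. A prime of $\Q(\alpha)$ above $p$ contains $\alpha-N$ for some integer $N$, and lies below at least two primes of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{re2}]
An ideal $I$ of $\cO_K$ is proper if and only if $wI\subset\cO_K$ for some $w\notin\cO_K$. The ideal $(p,\alpha-N)$ lies in two distinct primes if and only if, for some $u\in\cO_K$, both $(p,\alpha-N,u)$ and $(p,\alpha-N,1-u)$ are proper. So, for given $\alpha$ and $D$, the failure of the condition in Lemma \ref{prim} is expressed by an $\exists\forall$-formula.

By Lemmas \ref{eval} and \ref{prim}, we have $x\in S_K$ if and only if there are a code $(f,g_1,\dots,g_n,m)$ of $S$, an integer $D\neq0$ and $\alpha\in\cO_K$, with all $mx_j\in\cO_K$, such that
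\begin{itemize}
\item $\alpha$ and $D$ satisfy the condition in Lemma \ref{prim};
\item for every $N\in\Z$, the element $N-\alpha$ divides $f(N)$ and each $mx_j-g_j(N)$.
\end{itemize}
The two listed conditions are negations of $\exists\forall$-conditions, and the others are $\exists\forall$. This gives an $\exists\forall\exists$-formula. If $S$ is computable, apply this to its complement and negate.
\end{proof}

\section{Appendix: Common zeros in number fields}\label{app}

We prove Proposition \ref{zeros}. The use of quaternion algebras and Hilbert reciprocity follows Koenigsmann \cite{Koe} and Park \cite{Park}, in the form given by Daans \cite{Daans}. What has to be added is that a wrong choice of parameters can only make the defined set smaller.

Call a pair $(a,b)\in K^2$ \emph{admissible} if $b(1+4a)\neq0$ and $b$ is totally positive. This is an existential condition, since the totally positive elements are the nonzero sums of four squares. Let $\Delta_{a,b}$ be the set of primes at which the quaternion algebra $(1+4a,b)$ ramifies. The algebra splits at the real places, so $\Delta_{a,b}$ has even cardinality by Hilbert reciprocity. Let $T_{a,b}$ be the set of sums of two reduced traces of elements of reduced norm one. It is existentially definable, uniformly in $K$, $a$ and $b$.

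\begin{thm}[{\cite[Proposition 2.3]{Park}, after \cite{Poo09,Koe}}]\label{traces}
If $(a,b)$ is admissible, then
$$
T_{a,b}=\{x\in K:\ v_\fp(x)\geq0\text{ for all }\fp\in\Delta_{a,b}\}.
$$
\end{thm}

Put $F_a(T)=T^2+T-a$, a polynomial of discriminant $1+4a$. Units are norms from unramified extensions of $K_\fp$. Therefore
\begin{equation}\label{ram}
\fp\in\Delta_{a,b},\quad v_\fp(a)\geq0,\quad v_\fp(b)\geq0
\quad\Longrightarrow\quad v_\fp\bigl(b(1+4a)\bigr)>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{zeros}]
A \emph{frame} is a tuple $\gamma=(a_0,b_0,a_1,b_1,\delta,w)$ such that $(a_0,b_0)$ is admissible, $\delta\neq0$, and the elements
$$
a_0,\quad b_0,\quad a_1,\quad b_1,\quad \frac1{1+4a_1},\quad\frac1{wb_1},\quad\frac1{(w+1)b_1}
$$
are defined and lie in $R_\gamma=T_{a_0,b_0}$. Put $\Sigma_\gamma=\Delta_{a_0,b_0}$. A pair of frames $(\gamma,\gamma')$ is \emph{separated} if the inverse of $b_0(1+4a_0)$ lies in $R_{\gamma'}$. By \eqref{ram}, the sets $\Sigma_\gamma$ and $\Sigma_{\gamma'}$ are then disjoint. Being a separated pair of frames is an existential condition.

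For $g=(g_1,\dots,g_r)$, let $\pi(g,\gamma)$ be the existential formula saying that there are an admissible pair $(a,b)$ and $w'\in\{w,w+1\}$ such that
\begin{itemize}
\item[(1)] $a-a_1$ and $b-b_1$ lie in $\delta R_\gamma$;
\item[(2)] $a$ and $b$ lie in $T_{a,b}$;
\item[(3)] for each $i$ with $g_i\neq0$, the element $w'b(1+4a)F_a(1/g_i)$ is nonzero and its inverse lies in $T_{a,b}$.
\end{itemize}

\begin{claim}\label{c1}
If $\gamma$ is any frame and $g$ has a common zero $\fq\notin\Sigma_\gamma$, then $\pi(g,\gamma)$ holds.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\Sigma_1$ be the set of primes in $\Sigma_\gamma$ at which $(1+4a_1,b_1)$ ramifies, and let $\epsilon\in\{0,1\}$ be congruent to $|\Sigma_1|$ modulo $2$. By weak approximation, choose $a$ very close to $a_1$ at the primes in $\Sigma_\gamma$, integral at $\fq$, and with $F_a$ irreducible modulo $\fq$. Let $W$ be the finite set of primes outside $\Sigma_\gamma\cup\{\fq\}$ which ramify in $K(\sqrt{1+4a})$.

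By weak approximation and Dirichlet's theorem for ray classes, there is a totally positive $b$ which is very close to $b_1$ at the primes in $\Sigma_\gamma$, is a square at the primes in $W$, has $v_\fq(b)=\epsilon$, and is a unit at all remaining primes except one, say $\fr$. Then (1) holds.

Among the primes in $\Sigma_\gamma$, the algebra $(1+4a,b)$ ramifies exactly at those in $\Sigma_1$. It ramifies at $\fq$ if and only if $\epsilon=1$. It splits at all other places except possibly $\fr$, and by reciprocity it splits at $\fr$ too. So it is enough to check (2) and (3) at $\fq$ and at the primes in $\Sigma_1$.

Choose $w'\in\{w,w+1\}$ with $v_\fq(w')\leq0$. The elements in (3) are nonzero, because $F_a$ has no root in $K$. At $\fq$, the elements $a$ and $b$ are integral, $v_\fq(b(1+4a))\leq1$, and $v_\fq(F_a(1/g_i))\leq-2$. At $\fp\in\Sigma_1$, the elements $a$ and $b$ are integral, $1+4a$ is a unit, and $v_\fp(w'b)=v_\fp(w'b_1)\leq0$. Since the algebra ramifies at $\fp$, the polynomial $F_a$ has no root in $K_\fp$. By Hensel's Lemma it has none modulo $\fp$, so $v_\fp(F_a(1/g_i))\leq0$. This proves (2) and (3).
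\end{proof}

\begin{claim}\label{c2}
Let $\fp_0,\fp_1$ be distinct primes not above $2$. There is a frame $\gamma$ with $\Sigma_\gamma=\{\fp_0,\fp_1\}$ such that every $g$ satisfying $\pi(g,\gamma)$ has a common zero.
\end{claim}

\begin{proof}[Proof of the claim]
Take a totally positive $b_0$ with valuation $1$ at $\fp_0$ and $\fp_1$. The quaternion algebra ramified exactly at these two primes is split by $K(\sqrt{b_0})$, so it has the form $(1+4a_0,b_0)$. After multiplying $1+4a_0$ by a square, we may assume that $a_0$ is integral at both primes.

Choose $a_1$ integral at both primes, with $F_{a_1}$ irreducible modulo each, and $b_1$ with $v_{\fp_0}(b_1)=1$ and $v_{\fp_1}(b_1)=0$. Let $1/w$ generate a positive power of $\fp_0\fp_1$. Finally, choose $\delta$ with such large valuations at $\fp_0$ and $\fp_1$ that (1) forces the Hilbert symbols of $(1+4a,b)$ and $(1+4a_1,b_1)$ to agree there. This is a frame.

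Suppose that $(a,b)$ and $w'$ witness $\pi(g,\gamma)$. Then $\Delta_{a,b}$ contains $\fp_0$ but not $\fp_1$. Having even cardinality, it contains a prime $\fq\notin\Sigma_\gamma$. The elements $a$, $b$ and $w'$ are integral at $\fq$, so $v_\fq(w'b(1+4a))>0$ by \eqref{ram}. By (3), we get $v_\fq(F_a(1/g_i))<0$ whenever $g_i\neq0$. Hence $\fq$ is a common zero of $g$.
\end{proof}

Let the parameters $c$ consist of $\gamma$, $\gamma'$, and witnesses for the existential statement that $(\gamma,\gamma')$ is a separated pair of frames. Let $\theta_r(g,c)$ say that these are indeed witnesses, and that $\pi(g,\gamma)$ and $\pi(g,\gamma')$ both fail. This is a universal formula.

A common zero of $g$ lies outside $\Sigma_\gamma$ or outside $\Sigma_{\gamma'}$. So by Claim \ref{c1}, $\theta_r(g,c)$ implies $g\in C_r$ for every $c$. Now choose $\gamma$ by Claim \ref{c2}, and choose $\gamma'$ by the same claim, using two primes at which $b_0(1+4a_0)$ is a unit. This pair is separated, and for the corresponding $c$ every $g\in C_r$ satisfies $\theta_r(g,c)$.
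\end{proof}

\end{document}
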